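\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\title[The relative Green-Griffiths-Lang conjecture: a short proof]{A short proof of the relative Green-Griffiths-Lang conjecture in maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brunebarbe's theorem on the special subsets of a family of varieties that is finite over a torsor under an abelian scheme. The idea is to regard all the entire curves in all the fibres as a single point with values in a differential field. From value distribution theory we need only classical facts on meromorphic functions of one variable.
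\end{abstract}

\maketitle

\section{Introduction}

\subsection{Morphisms of general type}
We use the terminology of \cite{Bru}. Over an algebraically closed field of characteristic zero, a proper variety is \emph{of general type} when one of its irreducible components is a point or has a desingularization with big canonical bundle. Enlarging the algebraically closed ground field does not affect this property. A proper morphism $X\to S$ is \emph{of general type} when, for some irreducible component $V$ of $X$, with image $T\subset S$, the geometric generic fibre of $V\to T$ is of general type.

\subsection{Special subsets}
Three subsets are attached to a proper complex variety $V$:
\begin{itemize}
\item $\Sp_{alg}(V)$, swept out by the irreducible closed subvarieties that are not of general type;
\item $\Sp_{ab}(V)$, swept out by the non-constant rational maps from abelian varieties;
\item $\Sp_h(V)$, swept out by the entire curves.
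\end{itemize}
For a proper morphism $X\to S$, one puts $\Sp_\ast(X/S)=\bigcup_{s\in S(\bC)}\Sp_\ast(X_s)$. The relative Green-Griffiths-Lang conjecture \cite[Conjecture 1]{Bru} predicts that each of these sets fails to be Zariski dense exactly when $X\to S$ is of general type.

\subsection{Main results}
We give a new proof of the following theorem.

\begin{thmintro}[{Brunebarbe \cite[Theorem 1]{Bru}}]\label{main}
Let $S$ be a complex variety, $P$ a torsor under an abelian scheme $A\to S$, and $\pi\colon X\to P$ a finite morphism from a complex variety.
\begin{enumerate}
\item The sets $\Sp_{alg}(X/S)$, $\Sp_{ab}(X/S)$ and $\Sp_h(X/S)$ coincide. We write $\Sp(X/S)$ for this set.
\item The set $\Sp(X/S)$ is Zariski closed.
\item It is different from $X$ exactly when $X\to S$ is of general type.
\end{enumerate}
Consequently $\{s : \Sp(X_s)=\varnothing\}$ is Zariski open in $S$. The set $\{s : \Sp(X_s)\neq X_s\}$ is constructible, and it is Zariski open if $X\to S$ is open, for instance flat.
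\end{thmintro}

In \cite{Bru} the last set is said to be open with no hypothesis on $X\to S$, but some hypothesis is necessary. If $S$ is a curve, $E$ an elliptic curve, and $X$ the disjoint union of $P=E\times S$ and a point, then this set consists of one point.

As in \cite{Bru}, Theorem \ref{main} has the following consequence. Here \emph{maximal Albanese dimension} means that the Albanese map is generically finite onto its image.

\begin{thmintro}[{\cite[Theorem 2]{Bru}}]\label{albanese}
Let $X\to S$ be a smooth proper surjective morphism of complex varieties with connected fibres. Suppose that its geometric fibre at some point $s_0$, closed or not, is of general type and has maximal Albanese dimension. Then none of the three sets $\Sp_\ast(X/S)$ is Zariski dense in $X$, and none of the sets $\Sp_\ast(X_s)$ is Zariski dense in $X_s$ for $s$ a closed point in a Zariski neighbourhood of $s_0$.
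\end{thmintro}

The main step is the following special case, which we prove directly for arbitrary entire curves.

\begin{thmintro}\label{key}
In the situation of Theorem \ref{main}, suppose that $X$ is irreducible and that $X\to S$ is surjective and of general type. Then $\Sp_h(X/S)$ is not Zariski dense in $X$.
\end{thmintro}

Here is the plan. If the entire curves are dense, an ultraproduct turns them into one generic point of $X$ with values in a differential field. Let $Y$ be the closure of this point over the subfield of functions of small growth. Then $Y$ is of general type, while $W=\pi(Y)$ is a translate of an abelian variety whose affine coordinate rings have no non-trivial differential ideal. This last property has two consequences along the curves: rational functions on $Y$ have poles of essentially bounded order, and the ramification divisor of $Y\to W$ is met essentially only above a subset of codimension two. A dimension count then shows that the functions with poles on the ramification divisor grow too slowly to generate the function field of $Y$, which is a contradiction.

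\subsection{Earlier results}
For closed immersions $\pi$, Theorem \ref{main} goes back to Bloch, Ueno, Ochiai, Kawamata, Abramovich and McQuillan; see \cite[\S1.5]{Bru} for references. For ramified covers, the degeneracy of one entire curve is due to Yamanoi \cite{Yam04} and Noguchi-Winkelmann-Yamanoi \cite{NWY07}, and Theorem \ref{key} over a point is due to Yamanoi \cite{Yam15}. Recent uniform estimates for linear entire curves, derived from Yamanoi's second main theorem, are in \cite{Gao}.

The proof in \cite{Bru} first reduces to one-parameter subgroups, by quoting the structure of the Zariski closure of an entire curve. It then establishes a truncated second main theorem for abelian schemes by induction on the relative dimension, using jet schemes, relative Ueno fibrations and a finiteness theorem for abelian subschemes. It also relies on the case of closed immersions, on Koll\'ar's subadditivity theorem and on a theorem of Nakayama on degenerations. None of this is used below. There is no induction on the dimension because $W$ has no invariant subvariety into which the curves could degenerate. Apart from textbook material, our proof of Theorem \ref{main} quotes the lemma on the logarithmic derivative and Kawamata's structure theorem. The latter serves only for the inclusion $\Sp_{alg}\subset\Sp_{ab}$.

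Several ingredients are adapted from earlier work. Proposition \ref{structure} is a form of Kolchin's theory of logarithmic differential equations \cite[Chapter VI]{Kol}, in the language of Buium's $D$-varieties; see \cite{Pil}. Proposition \ref{smt} is a version of the jet argument of \cite{SY,NWY02}. The use of a subset of codimension two and of an auxiliary section comes from \cite{Yam04}; see also \cite{NWY07} and \cite[\S6.4]{Bru}. Fields of small functions are standard in problems with moving targets, for example \cite{GSW}. Ultraproducts of fields with heights appear in \cite{BDHS}, and are used to prove uniform statements in \cite{Hul}. Limits of linear curves and their lifts to finite covers are studied in \cite{XY}. The final passage from non-density to Zariski closedness, and the deduction of Theorem \ref{albanese}, follow \cite[\S7]{Bru}. Our contribution is to work with all the curves at once over one differential field, where each of these ingredients has a short proof.

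\subsection{Conventions}
Varieties are reduced, separated and of finite type, and may be reducible. Fibres carry their reduced structure. An entire curve is a non-constant holomorphic map defined on $\bC$. A differential ideal is an ideal stable under the given derivation.

\section{Preliminaries}

\subsection{Varieties of general type}

\begin{thm}[{Kawamata \cite[Theorem 13]{Kaw}}]\label{kawamata}
Let $V$ be an irreducible normal complex variety with a finite morphism to an abelian variety. Then $V$ has a finite \'etale cover of the form $B\times V'$, where $B$ is an abelian variety and $\dim V'$ is the Kodaira dimension of $V$.
\end{thm}

We also need the well-known fact that a subvariety through the generic point of a variety of general type is of general type.

\begin{lem}\label{generic subvariety}
Let $F\subset K$ be fields of characteristic zero, and $V$ an integral projective $F$-variety with $V_{\bar F}$ of general type. Let $Y\subset V_K$ be a geometrically integral closed subvariety of positive dimension that dominates $V$. Then a desingularization $\tilde Y$ of $Y$ has big canonical bundle.
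\end{lem}

\begin{proof}
As $Y$ dominates $V$, we may assume that $V$ is smooth. Let $\mu\colon\tilde Y\to V$ be the projection. A power of $\omega_V$ is the sum of an ample and an effective divisor defined over $F$, so $\mu^*\omega_V$ is big. Consider the exact sequence
\[0\to\Omega_{K/F}\otimes_K\cO_{\tilde Y}\to\Omega_{\tilde Y/F}\to\Omega_{\tilde Y/K}\to0.\]
The bundle $\mu^*\Omega_{V/F}$ injects into the middle term because $\mu$ is dominant. Its image $\mathcal Q$ in $\Omega_{\tilde Y/K}$ has full rank because $Y\subset V_K$, and the kernel $\mathcal N$ of $\mu^*\Omega_{V/F}\to\mathcal Q$ embeds in a free sheaf. Hence there are non-zero maps $\det\mathcal N\to\cO_{\tilde Y}$ and $\det\mathcal Q\to\omega_{\tilde Y}$. Their product is a non-zero map $\mu^*\omega_V\to\omega_{\tilde Y}$.
\end{proof}

\subsection{Meromorphic functions}\label{nevanlinna}
Let $\cM$ be the field of meromorphic functions on $\bC$. For $u\in\cM$ and $r\geq1$, let $m(r,u)$ be the mean of $\log^+|u|$ on the circle $|z|=r$. Let $N(r,u)=\int_1^r n(t)\,dt/t$, where $n(t)$ is the number of poles of $u$ in $|z|<t$, and define $N^{(1)}(r,u)$ in the same way but without multiplicities. Put $T(r,u)=m(r,u)+N(r,u)$.

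All estimates are meant for $r\to\infty$ outside a set of finite Lebesgue measure. We use the following classical facts \cite[Chapters 1--3]{Hay}, in which $u\neq0$.
\begin{itemize}
\item (Jensen) The mean of $\log|u|$ on $|z|=r$ is $N(r,1/u)-N(r,u)+O(1)$.
\item One has $T(r,1/u)=T(r,u)+O(1)$. Both $T(r,u+v)$ and $T(r,uv)$ are at most $T(r,u)+T(r,v)+O(1)$.
\item If $u$ is not rational, then $\log r=o(T(r,u))$.
\item (Logarithmic derivative) $m(r,u^{(j)}/u)=O(\log^+T(r,u)+\log r)$ for $j\geq1$.
\end{itemize}

\section{The generic entire curve}

In this section and the next, we keep the hypotheses of Theorem \ref{key} and suppose, for a contradiction, that $\Sp_h(X/S)$ is Zariski dense.

The generic fibre of $P\to S$ is projective. After shrinking $S$, we may therefore assume that $P$ is closed in $\bP^d_S$, with homogeneous coordinates $y_0,\dots,y_d$ none of which vanishes identically on $\pi(X)$. We may also assume that $\Lie(A/S)$ has a basis $\xi_1,\dots,\xi_e$, which we regard as vector fields on the fibres of $P$. Let $\cE$ be the set of entire curves in the fibres of $X\to S$ along which no $y_i$ vanishes identically. Their union is still dense.

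\subsection{Small functions}
Fix $f\in\cE$, with image in $X_s$. Write $\pi\circ f=[y_0:\dots:y_d]$ with entire functions $y_i$ that have no common zero. Put $\|y\|=\max_i|y_i|$, and let $T_f=T_f(r)$ be the mean of $\log\|y\|$ on $|z|=r$. The open sets
\[\Delta_i=\{z\in\bC : 2|y_i(z)|>\|y(z)\|\}\]
cover $\bC$. Jensen's formula gives
\begin{equation}\label{height}
T(r,y_j/y_i)\leq T_f+O(1),\qquad T_f\leq\sum_jT(r,y_j/y_0)+O(1).
\end{equation}
Since $P_s$ contains no rational curve, some $y_j/y_0$ is not rational. Thus $\log r=o(T_f)$, and
\begin{equation}\label{ldl}
m(r,u^{(j)}/u)=o(T_f)\quad\text{whenever } u\neq0\text{ and }T(r,u)=O(T_f).
\end{equation}
Let $K_f=\{u\in\cM : T(r,u)=o(T_f)\}$ be the field of \emph{small functions}. It is stable under differentiation, since $T(r,u')\leq2T(r,u)+m(r,u'/u)$.

A \emph{small majorant} is a function $\Phi=1+|a_1|+\dots+|a_q|$ with $a_j\in K_f$. Its pole order at a point is the largest pole order of the $a_j$, so that $m(r,\Phi)+N(r,\Phi)=o(T_f)$. Sums and products of small majorants are small majorants. A root of a monic polynomial with coefficients $a_j$ has modulus at most $1+\sum|a_j|$. It follows that $K_f$ is algebraically closed in $\cM$.

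\begin{lem}\label{speed}
Write $(\pi\circ f)'=\sum_jv_j\xi_j$, where the $v_j$ are entire. Then $v_j\in K_f$.
\end{lem}

\begin{proof}
The form $v_j\,dz$ is the pull-back of a regular $1$-form on $P_s$. On the affine chart $y_i\neq0$, the latter is a combination of the differentials of the coordinates $u_{ki}=y_k/y_i$, with polynomial coefficients. As $|u_{ki}|<2$ on $\Delta_i$, there is a constant $c$ with $|v_j|\leq c\sum_{i,k}|u_{ki}'/u_{ki}|$ on $\bC$. Now apply \eqref{ldl}.
\end{proof}

\subsection{All the curves at once}
For $Z\subsetneq X$ closed, the set $\{f\in\cE : f(\bC)\not\subset Z\}$ is non-empty. These sets are stable under finite intersections, because the Zariski closure of an entire curve is irreducible. Choose an ultrafilter on $\cE$, principal or not, that contains all of them. A property holds for \emph{almost all} $f$ if it holds on a member of the ultrafilter. Form the ultraproducts
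\[C=\Big(\prod_{f\in\cE}\bC\Big)\Big/{\sim}\quad\subset\quad K=\Big(\prod_{f\in\cE}K_f\Big)\Big/{\sim}\quad\subset\quad L=\Big(\prod_{f\in\cE}\cM\Big)\Big/{\sim},\]
where two families are identified if they agree for almost all $f$. These are fields, with the derivation $u\mapsto u'$. One checks factor by factor that $C$ is algebraically closed, that $C$ is the field of constants of $L$, and that $K$ is algebraically closed in $L$.

We use the same letter for an element of $L$ and for its component at $f$ in a chosen representative. Any finite list of equalities and non-equalities between elements of $L$ and their derivatives then holds in $\cM$ for almost all $f$. This is the only uniformity we need: small majorants, error terms and exceptional sets of radii may all depend on $f$.

The rule $\phi\mapsto(\phi\circ f)_f$ defines a field embedding $\bC(X)\to L$ which sends $\bC(S)$ into $C$. So we can form $X_K=X\times_S\Spec K$, and we obtain points $x\in X_K(L)$ and $w=\pi(x)\in P_K(L)$. Let
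\[Y\subset X_K\qquad\text{and}\qquad W=\pi(Y)\subset P_K\]
be their Zariski closures over $K$. Then $K(W)\subset K(Y)\subset L$. Since $K$ is algebraically closed in $L$, both $Y$ and $W$ are geometrically integral. Their common dimension $n$ is positive, because by \eqref{height} the $y_j/y_0$ cannot all lie in $K$. By construction, $Y$ dominates the generic fibre of $X\to S$.

Let $R_i=K[y_0/y_i,\dots,y_d/y_i]\subset L$ be the coordinate ring of $W\cap\{y_i\neq0\}$. Let $\bar R_i$ be its integral closure in $K(Y)$. The $\Spec\bar R_i$ cover the normalization $\bar Y$ of $Y$.

\begin{lem}\label{bounded}
Let $b\in\bar R_i$. For almost all $f$, there is a small majorant $\Phi$ with $|b|\leq\Phi$ on $\Delta_i$. In particular, $b$ is holomorphic on $\Delta_i$ away from the poles of $\Phi$.
\end{lem}

\begin{proof}
For $b\in R_i$, use that $|y_j/y_i|<2$ on $\Delta_i$. In general, $b$ is a root of a monic polynomial over $R_i$.
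\end{proof}

\subsection{A structural result}

\begin{prop}\label{structure}
\leavevmode
\begin{enumerate}
\item The ring $R_i$ is stable under the derivation, and its only differential ideals are $0$ and $R_i$.
\item The variety $W_L$ is a translate of an abelian subvariety. In particular, $W$ is smooth and carries a nowhere vanishing $n$-form.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an origin in $P(C)$, so that $G=P_C$ becomes an abelian variety over $C$. Let $\delta_0$ be the derivation of $\cO_{G_L}$ that kills $\cO_G$ and extends the derivation of $L$. Put $\delta=\delta_0+\sum_jv_j\xi_j$. By Lemma \ref{speed}, $\delta$ also acts on $\cO_{G_K}$. For every function $\phi$ on $G_L$ that is regular at $w$,
\begin{equation}\label{chain}
\phi(w)'=(\delta\phi)(w).
\end{equation}
Indeed, both sides are derivations in $\phi$. They agree on $L$, and by the chain rule they agree on functions that come from $P$. It follows that the ideal of $W$ in $G_K$ is $\delta$-stable, and that $\delta$ induces $u\mapsto u'$ on $\cO_W$. So $R_i$ is stable under the derivation.

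Write $t_a$ for the translation by $a$. If $a\in G(C)$, then $t_a^*$ commutes with $\delta$. Applying \eqref{chain} to $t_a^*\phi$, for $\phi$ regular at $w+a$, we get
\[(t_w^*\delta\phi)(a)=(\delta\phi)(w+a)=\phi(w+a)'=(\delta_0t_w^*\phi)(a).\]
As $G(C)$ is dense in $G_L$, this gives $t_w^*\delta=\delta_0t_w^*$.

Now let $Z\subset W$ be a non-empty closed subscheme with $\delta$-stable ideal. The ideal of $Z_L-w$ is then $\delta_0$-stable, and we claim that it is defined over $C$. More generally, if $E$ is a $C$-vector space, any $L$-subspace $J\subset E\otimes_CL$ stable under differentiation of coordinates is spanned by $J\cap E$. To see this, divide by $J\cap E$ so that $J\cap E=0$. If $J\neq0$, take a non-zero vector in $J$ with the fewest non-zero coordinates in a basis of $E$, one of them being $1$. Its derivative has fewer, hence vanishes. So the vector lies in $E$, which is absurd.

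Thus $Z_L=w+(Z_0)_L$ for a non-empty closed subscheme $Z_0\subset G$. For $a\in Z_0(C)$, the subscheme $Z-a$ is defined over $K$ and contains $w$, so it contains $W$. Hence $W+a\subset Z\subset W$, and comparing dimensions gives
\begin{equation}\label{translate}
W+a=Z=W\qquad\text{for all }a\in Z_0(C).
\end{equation}
For (1), take $Z$ to be the schematic closure in $W$ of the subscheme defined by a proper differential ideal of $R_i$. By \eqref{translate}, this ideal is zero. For (2), take $Z=W$. Then $Z_0$ is integral, contains $0$, and satisfies $Z_0+a=Z_0$ for all $a\in Z_0(C)$. So it is an abelian subvariety.
\end{proof}

The field $K(Y)$ is algebraic over $K(W)$, so it is also stable under the derivation.

\section{Functions with poles on the ramification divisor}

\subsection{A Second Main Theorem}

\begin{prop}\label{smt}
For every $g\in K(Y)$ there is an integer $\rho$ such that, for almost all $f$,
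\[T(r,g)\leq\rho\,N^{(1)}(r,g)+o(T_f).\]
\end{prop}

\begin{proof}
For each $i$, choose a non-zero $\sigma_i\in R_i$ with $\sigma_ig\in\bar R_i$. Together with its derivatives, $\sigma_i$ generates a non-zero differential ideal. By Proposition \ref{structure}, there are $\rho$ and $a_{ij}\in R_i$ with $1=\sum_{j=0}^{\rho}a_{ij}\sigma_i^{(j)}$ for every $i$. Therefore
\[g=\sum_{j=0}^{\rho}(a_{ij}\sigma_ig)\,\frac{\sigma_i^{(j)}}{\sigma_i},\qquad a_{ij}\sigma_ig\in\bar R_i.\]
By Lemma \ref{bounded}, for almost all $f$ there is a small majorant $\Phi$ such that $|g|\leq\Phi\sum_{i,j}|\sigma_i^{(j)}/\sigma_i|$ on $\bC$. We have $T(r,\sigma_i)=O(T_f)$ by \eqref{height}, so $m(r,g)=o(T_f)$ by \eqref{ldl}. The poles of $\sigma_i^{(j)}/\sigma_i$ have order at most $j\leq\rho$, so $N(r,g)\leq\rho\,N^{(1)}(r,g)+N(r,\Phi)$.
\end{proof}

\subsection{Ramification and subsets of codimension two}
Let $\Lambda\subset K(Y)$ be the ring of functions that are regular at every codimension one point of $\bar Y$ where $\bar Y\to W$ is unramified. Let $B_i\subset K(Y)$ be the ring generated by the elements of $\bar R_i$ and their first derivatives.

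\begin{lem}\label{ramification}
Let $g\in\Lambda$. There is a closed subset $Z\subset W$, empty or of codimension at least two, with the following property: if $a\in R_i$ vanishes on $Z\cap\Spec R_i$, then $a^pg\in B_i$ for some $p\geq1$.
\end{lem}

\begin{proof}
It is enough to show that the non-zero ideal $I_i=\{a\in R_i : ag\in B_i\}$ lies in no prime $\mathfrak p\subset R_i$ of height one. One can then take for $Z$ the closure of the union of the zero loci of the $I_i$. So we must show that $g\in(B_i)_{\mathfrak p}$.

The semilocal Dedekind ring $(\bar R_i)_{\mathfrak p}$ is principal, and any ring between a principal domain and its fraction field is a localization of it. Hence $(B_i)_{\mathfrak p}$ is the intersection, inside $K(Y)$, of those local rings $(O,\mathfrak m)$ of $\bar Y$ above $\mathfrak p$ that contain $B_i$.

Such a ring $O$ is stable under the derivation, by the quotient rule. So the derivation maps $\mathfrak m^2$ into $\mathfrak m$. By Proposition \ref{structure}, there is $t\in\mathfrak p$ with $t'\in R_i\setminus\mathfrak p$. Then $t'\notin\mathfrak m$, so $t\notin\mathfrak m^2$. Thus $O$ is unramified over $W$, and $g\in O$.
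\end{proof}

\begin{lem}\label{auxiliary}
Let $Z$ be as above and let $\lambda\geq1$ be an integer. There is a homogeneous polynomial $\tau$ over $K$, of some degree $k\geq1$ and not identically zero on $W$, such that the functions $\tau_i=\tau(y)/y_i^k\in R_i$ satisfy
\[\tau_i^{(j)}=0\ \text{ on }Z\cap\Spec R_i\qquad\text{for all }i\text{ and }0\leq j<\lambda k.\]
\end{lem}

\begin{proof}
Give $Z$ its reduced structure. Let $\cI_l\subset\cO_W$ be the sheaf of functions $a$ such that $a,a',\dots,a^{(l-1)}$ vanish on $Z$, with $\cI_0=\cO_W$. By the Leibniz rule, $\cI_l$ is an ideal and $a\mapsto a^{(l)}|_Z$ is an $\cO_W$-linear map $\cI_l\to\cO_Z$. Its kernel is $\cI_{l+1}$. Hence
\[h^0(W,\cI_{\lambda k}(k))\geq h^0(W,\cO_W(k))-\lambda k\cdot h^0(Z,\cO_Z(k)).\]
The first term on the right grows like $k^n$, and the second is $O(k^{n-1})$. For large $k$ there is thus a non-zero section, and it is the restriction of a polynomial.
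\end{proof}

\begin{prop}\label{few poles}
Let $g\in\Lambda$ and let $\lambda\geq1$ be an integer. For almost all $f$,
\[N^{(1)}(r,g)\leq\lambda^{-1}\,T_f+o(T_f).\]
\end{prop}

\begin{proof}
Take $Z$ and $\tau$ from the two lemmas. There is $p\geq1$ such that $(\tau_i^{(j)})^pg\in B_i$ for all $i$ and all $j<\lambda k$. These finitely many elements are polynomials in elements of $\bar R_i$ and their derivatives. By Lemma \ref{bounded}, for almost all $f$ there is a small majorant $\Phi$ such that each $(\tau_i^{(j)})^pg$ is holomorphic on $\Delta_i$ away from the poles of $\Phi$. We may also assume that the meromorphic function $\tau(y)$ is non-zero and satisfies $|\tau(y)|\leq\Phi\|y\|^k$.

Let $z\in\Delta_i$ be a pole of $g$ which is not a pole of $\Phi$. Then $\tau_i^{(j)}(z)=0$ for all $j<\lambda k$, so $\tau(y)$ vanishes at $z$ to order at least $\lambda k$. Together with Jensen's formula, this gives
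\begin{align*}
\lambda k\,\big(N^{(1)}(r,g)-N(r,\Phi)\big)&\leq N(r,1/\tau(y))\\
&\leq k\,T_f+m(r,\Phi)+N(r,\Phi)+O(1).
\end{align*}
It remains to divide by $\lambda k$.
\end{proof}

\subsection{End of the proof of Theorem \ref{key}}
By Lemma \ref{generic subvariety}, applied to the generic fibre of $X\to S$, a desingularization $\tilde Y$ of $\bar Y$ has big canonical bundle. So there are sections $\beta_1,\dots,\beta_q$ of some $\omega_{\tilde Y}^{\otimes m}$ whose ratios generate $K(Y)$ over $K$. Let $\alpha$ be a nowhere vanishing $n$-form on $W$. In codimension one on $\bar Y$, the form $\pi^*\alpha$ vanishes only where $\bar Y\to W$ ramifies. Hence the functions $g_\nu=\beta_\nu/(\pi^*\alpha)^m$ lie in $\Lambda$, and they generate $K(Y)$.

Write each $y_j/y_0$ as a rational expression in the $g_\nu$ with coefficients in $K$. By \eqref{height} and \S\ref{nevanlinna}, there is a constant $c$, depending only on these expressions, such that $T_f\leq c\sum_\nu T(r,g_\nu)+o(T_f)$ for almost all $f$. Choose one $\rho$ that works in Proposition \ref{smt} for all the $g_\nu$, and then an integer $\lambda>cq\rho$. By Propositions \ref{smt} and \ref{few poles},
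\[T_f\leq c\rho\sum_\nu N^{(1)}(r,g_\nu)+o(T_f)\leq\frac{cq\rho}{\lambda}\,T_f+o(T_f)\]
for almost all $f$, and so for at least one $f$. This is impossible, since $T_f\to\infty$. \qed

\section{Proofs of Theorem \ref{main} and Theorem \ref{albanese}}

\subsection{Equality of the special subsets}\label{equality}
We return to the hypotheses of Theorem \ref{main}, which are inherited by closed subvarieties of $X$. Call an entire curve $f\colon\bC\to X_s$ \emph{linear} if $\pi(f(z))=\exp(zv)+\pi(f(0))$ for some non-zero $v\in\Lie(A_s)$.

Let $B\dashrightarrow X_s$ be a non-constant rational map from an abelian variety. Its composite with $\pi$ extends to a morphism $B\to P_s$, which is a non-zero homomorphism up to translation. As $\pi$ is finite and $B$ is normal, the original map is a morphism too. Restricting it to translates of a suitable one-parameter subgroup, we see that every point of $\Sp_{ab}(X/S)$ is of the form $f(0)$ with $f$ linear. In particular $\Sp_{ab}\subset\Sp_h$.

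By Theorem \ref{key} over a point, the Zariski closure of an entire curve in $X_s$ is not of general type. So $\Sp_h\subset\Sp_{alg}$.

Finally, let $V\subset X_s$ be an irreducible closed subvariety that is not of general type. Theorem \ref{kawamata}, applied to its normalization, gives a finite surjection $B\times V'\to V$ with $\dim B>0$. So $\Sp_{alg}\subset\Sp_{ab}$. This proves (1).

\subsection{Limits of linear curves}

\begin{lem}\label{montel}
The set $\Sp(X/S)$ is closed for the Euclidean topology.
\end{lem}

\begin{proof}
Let $x_m\in\Sp(X/S)$ converge to $x\in X_s$. By \S\ref{equality}, $x_m=f_m(0)$ for a linear curve $f_m$ with some direction $v_m$. Rescale so that $v_m$ has norm one for a continuous metric on $\Lie(A/S)$. After extraction, $v_m$ tends to a non-zero $v\in\Lie(A_s)$. Then $\pi\circ f_m$ converges locally uniformly to $\ell(z)=\exp(zv)+\pi(x)$.

On a small disc around any point of $\bC$, and for large $m$, the maps $\pi\circ f_m$ take values in a fixed compact subset of an affine open set $U\subset P$. Since $\pi$ is finite, the $f_m$ take values there in a fixed compact subset of the affine variety $\pi^{-1}(U)$. By Montel's theorem and a diagonal argument, a subsequence converges to a holomorphic map $f\colon\bC\to X$ with $f(0)=x$ and $\pi\circ f=\ell$. This is an entire curve in $X_s$.
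\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

\begin{prop}\label{irreducible}
For an irreducible closed subvariety $V\subset X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $V\to S$ is not of general type;
\item[(b)] $\Sp(V/S)=V$;
\item[(c)] $\Sp(V/S)$ is Zariski dense in $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be the image of $V$ in $S$. Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{key} for $V\to T$.

Assume (a). Choose a model $V_0\to T_0$ of $V\to T$ over a countable algebraically closed subfield of $\bC$. Outside countably many proper closed subsets, a point $t\in T(\bC)$ is a geometric generic point of $T_0$. No component of $V_t$ is then of general type, so $V_t\subset\Sp_{alg}(V/S)$. By Baire's theorem, the union of these fibres is dense in $V$ for the Euclidean topology. Lemma \ref{montel}, applied to $V$, gives (b).
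\end{proof}

Let $V_1,\dots,V_q$ be the irreducible components of the Zariski closure of $\Sp(X/S)$. Every entire curve in a fibre lies in one of them, so $\Sp(X/S)=\bigcup_j\Sp(V_j/S)$. It follows that $\Sp(V_j/S)$ is dense in $V_j$, hence equal to $V_j$ by Proposition \ref{irreducible}. This proves (2).

In the same way, $\Sp(X/S)$ is the union of the closed sets $\Sp(V/S)$, where $V$ runs over the irreducible components of $X$. It equals $X$ if and only if $\Sp(V/S)=V$ for every such $V$. By Proposition \ref{irreducible}, this proves (3).

The set $\{s : \Sp(X_s)=\varnothing\}$ is the complement of the image of $\Sp(X/S)$ under the proper map $X\to S$. The set $\{s : \Sp(X_s)\neq X_s\}$ is the image of the open set $X\setminus\Sp(X/S)$. The last assertions follow. \qed

\subsection{Proof of Theorem \ref{albanese}}
As $X\to S$ is open, it suffices to find a Zariski open set $X^\circ\subset X$ that meets $X_{s_0}$ and avoids the three special subsets. This can be done after replacing $S$ by an \'etale neighbourhood of $s_0$, so we may assume that $X\to S$ has a section. Let
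\[X\xrightarrow{\ h\ }X'\longrightarrow\Alb(X/S)\]
be the Stein factorization of the relative Albanese map. Theorem \ref{main} applies to $X'\to S$. Let $U\subset X$ be the open set where $h$ is quasi-finite. By Zariski's main theorem, $h|_U$ is an open immersion. By hypothesis, $U$ contains the generic point $\zeta$ of $X_{s_0}$.

Let $S_0$ be the closure of $s_0$, and $X'_0$ its reduced preimage in $X'$. Then $X'_0$ is irreducible with generic point $h(\zeta)$, and it is birational to $X\times_SS_0$ over $S_0$. So $X'_0\to S_0$ is of general type, and by Theorem \ref{main} the closed set $\Sp(X'/S)$ does not contain $h(\zeta)$.

Put $X^\circ=U\setminus h^{-1}(\Sp(X'/S))$, an open set containing $\zeta$. An irreducible subvariety that meets $U$ is birational to its image under $h$. An entire curve, or a non-constant rational map from an abelian variety, whose image meets $U$ remains non-constant after composition with $h$. Hence $X^\circ$ avoids the three special subsets. \qed

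\end{document}
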